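\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{mathtools,amssymb,enumerate}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\id}{id}

\title[Necessary SMP for hypoelliptic Navier--Stokes systems]{Necessary stochastic maximum principle for hypoelliptic Navier--Stokes systems with arbitrary discount}
\author{Claude}
\date{Autonomous unpublished manuscript}

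\begin{document}

\begin{abstract}
We prove a necessary stochastic maximum principle on an infinite time horizon for the two-dimensional Navier--Stokes equations, and for other systems with an energy preserving quadratic nonlinearity. Finitely many modes are forced, and the control chooses both the mean and the covariance of the force. The viscosity and the discount rate are arbitrary positive numbers, the space of control actions need not be convex, and stationary optimal pairs of the ergodic problem are covered as well. Monotonicity is replaced by H\"ormander's condition, for which four forced modes suffice. The main step is a gradient bound for the value function which is uniform in the horizon and in the discount rate. It is a counterpart, for a fully nonlinear Bellman equation in infinite dimension, of the gradient bound of Hairer and Mattingly. The proof lifts the system to a free nilpotent group and uses no Malliavin calculus.
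\end{abstract}

\maketitle

\section{Introduction}

The stochastic maximum principle (SMP) attaches to an optimal trajectory a dual process, which solves a backward equation, and asserts that the optimal control maximizes a Hamiltonian built from that process. For a finite horizon, a nonconvex space of actions and a controlled diffusion coefficient, it is due to Peng \cite{Peng}; see \cite{FHT} for stochastic PDEs. On an infinite horizon there is no terminal condition, and the existence of the dual process becomes the main question.

Orrieri and Veverka \cite{OV} answered this question for the discounted functional
\begin{equation}\label{eq:cost}
J_r(x,u(\cdot))=\E\int_0^\infty e^{-rt}f(X_t,u_t)\,dt
\end{equation}
in finite dimension. They need a global monotonicity condition on the coefficients and a large discount rate $r$, and they propose non-monotone systems as a subject for later work. The ergodic SMP of Orrieri, Tessitore and Veverka \cite{OTV} requires strong dissipativity. These restrictions have a common origin. The dual process is constructed, in essence, as
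\begin{equation}\label{eq:cauchy}
p_t=-\E^{\Fcal_t}\int_t^\infty e^{-r(s-t)}J_{t,s}^*D_xf(X_s,u_s)\,ds,
\end{equation}
where $J_{t,s}$ is the linearized flow, so the discount has to dominate the rate at which trajectories separate. For a chaotic system and a small discount this cannot be expected.\smallskip

In this paper we remove both restrictions for a class of systems whose prototype is the Navier--Stokes equation on the two-dimensional torus, at any Reynolds number:
\begin{equation}\label{eq:state}
dX_t=F(X_t)\,dt+Q\,dM_t,\qquad dM_t=b(u_t)\,dt+\sigma(u_t)\,dW_t.
\end{equation}
Here $F(x)=-Ax+N(x,x)$, the Brownian motion $W$ is $d$-dimensional, and the range of $Q$ consists of a few modes, which reach the others only through the nonlinearity. Our first result (Theorem \ref{th:grad}) says that under H\"ormander's condition the value function $V_r$ satisfies, for every $\eta>0$,
\begin{equation}\label{eq:intrograd}
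|V_r(x)-V_r(y)|\le C_\eta\,e^{\eta\max(\|x\|,\|y\|)^2}\|x-y\|,
\end{equation}
with a constant that stays bounded as $r\searrow0$. The main result (Theorem \ref{th:main}) is the SMP. For every $r>0$ and every optimal pair $(\bar X,\bar u)$, the process $p_t=-DV_r(\bar X_t)$ is well defined, solves the first adjoint equation and has bounded moments. Moreover, for all actions $v$,
\[
H(\bar X_t,v,p_t,q_t)-H(\bar X_t,\bar u_t,p_t,q_t)+\frac12\Tr\Big[\big(\sigma(v)-\sigma(\bar u_t)\big)^TP_t\big(\sigma(v)-\sigma(\bar u_t)\big)\Big]\le0 ,
\]
where $q_t$ is the diffusion coefficient of $Q^*p_t$ and $P_t=q_t\sigma(\bar u_t)^{-1}$ is symmetric. The same holds, with $r=0$, for stationary optimal pairs of the ergodic problem.\smallskip

Earlier work that dispenses with strong dissipativity in ergodic control relies on nondegenerate noise: see \cite{DHT} for ergodic backward equations, \cite{CF} for adjoint processes and \cite{MZ} for a recent contribution. Bellman equations for the stochastic Navier--Stokes system were studied on a finite horizon in \cite{DD,GSS}. The result closest to \eqref{eq:intrograd} is the gradient bound of Hairer and Mattingly \cite{HM06,HM08} for the uncontrolled, hence linear, problem. It was extended to Feynman--Kac semigroups in \cite{NPX}. These proofs integrate by parts on Wiener space, which is not possible when the noise is modulated by a merely measurable control. To our knowledge, neither \eqref{eq:intrograd} nor an SMP for small $r$ was known for \eqref{eq:state} with hypoelliptic forcing, even when $\sigma$ does not depend on the control.\smallskip

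The proof of \eqref{eq:intrograd} has three steps. Near a smooth state and for a short time, the solution is a polynomial function of finitely many iterated integrals of $M$, up to an error of arbitrarily high order. We use this to lift the difference quotients of the value function to a free nilpotent group, in the spirit of Rothschild and Stein \cite{RS}. There they are approximate martingales for diffusions with measurable coefficients, and a growth lemma shows that they oscillate little. As in \cite[Section 5.3]{CC}, this controls the derivative in each direction generated by the brackets. In the second step the remaining directions are absorbed by parabolic smoothing. In the third, an argument of Harris type \cite{HM11} gives uniformity in the horizon. The splitting into low and high modes and the use of exponential weights follow \cite{HM06,HM08}.

The growth lemma is of the type discovered by Krylov and Safonov \cite{KS}. For kinetic operators such estimates were obtained recently in \cite{HZ,LMM,LMMNSZ}. We need one on groups of arbitrary step with a drift, and we give a full proof in the Appendix. It is a tool here, and we claim no priority for it. Its square function argument is modelled on \cite{FKP}, and related ideas for measures constrained by a PDE appear in \cite{DPR,GR}.

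Two limitations should be stated. The control acts through the forced modes only, and it cannot switch the noise off.\smallskip

The paper is organized as follows. Sections \ref{s:ass} and \ref{s:ex} contain the assumptions and the examples. Section \ref{s:state} deals with the state equation and Section \ref{s:dpp} with relaxed variations of the control. The gradient bound is proved in Section \ref{s:grad}. The two adjoint processes are constructed in Sections \ref{s:first} and \ref{s:second}, and the SMP is stated and proved in Section \ref{s:smp}. The Appendix contains the proof of the growth lemma.

\section{Assumptions and preliminaries}\label{s:ass}

Let $\Hs$ be a real separable Hilbert space, of finite or infinite dimension. Let $A\ge\lambda_1>0$ be a self-adjoint operator on $\Hs$ with compact resolvent. We write $\|x\|_j=\|A^{j/2}x\|$, denote the corresponding spaces by $\Hs^j$, and put $\Hs^\infty=\bigcap_j\Hs^j$. The linear map $Q:\R^d\to\Hs^\infty$ has columns $Q_1,\dots,Q_d$.\medskip

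\noindent{\bf Hypotheses:}
\begin{itemize}
\item[(H1)] ({\bf Nonlinearity}) The map $N:\Hs^1\times\Hs^1\to\Hs$ is bilinear, $\ip{N(x,y)}{y}=0$, and
\[
\|N(x,y)\|\le C\|x\|_{1/2}\|y\|_1,\qquad \|N(x,y)\|_j\le C_j\|x\|_{j+1}\|y\|_{j+1},\quad j=1,2,\dots
\]
\item[(H2)] ({\bf H\"ormander's condition}) Let $\mathcal E_0$ be the range of $Q$ and
\[
\mathcal E_{i+1}=\mathcal E_i+\operatorname{span}\{N(\xi,\xi')+N(\xi',\xi):\xi,\xi'\in\mathcal E_i\}.
\]
Then $\mathcal E=\bigcup_i\mathcal E_i$ is dense in $\Hs$.\smallskip
\item[(H3)] ({\bf Controls}) $U$ is a separable metric space. The maps $b:U\to\R^d$ and $\sigma:U\to\R^{d\times d}$ are continuous, $\sigma$ is invertible, and $b$, $\sigma$, $\sigma^{-1}$ are bounded.\smallskip
\item[(H4)] ({\bf Cost}) The function $f:\Hs\times U\to\R$ and its Fr\'echet derivative $D_xf$ are continuous, and $|f(x,u)|+\|D_xf(x,u)\|\le C(1+\|x\|^l)$ for some $l\ge0$.
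\end{itemize}\medskip

These hypotheses are in force throughout. Let $\mathcal S_\Lambda$ be the set of symmetric $d\times d$ matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. We fix $\Lambda$ such that $|b|\le\Lambda$ and $\frac12\sigma\sigma^T\in\mathcal S_\Lambda$. A \emph{driver} is a process
\[
M_t=\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad |b_s|\le\Lambda,\quad a_s:=\tfrac12\sigma_s\sigma_s^T\in\mathcal S_\Lambda,
\]
with progressive coefficients, on any filtered probability space satisfying the usual conditions.

Let $\mathcal U$ be the class of $U$-valued processes which are progressive for the completed filtration of $W$. We define
\[
V(T,x)=\inf_{u(\cdot)\in\mathcal U}\E\int_0^Te^{-rt}f(X_t,u_t)\,dt\quad(r\ge0),\qquad V_r(x)=\inf_{u(\cdot)\in\mathcal U}J_r(x,u(\cdot))\quad(r>0),
\]
where $X$ solves \eqref{eq:state} with $X_0=x$. The ergodic cost is $\limsup_{T\to\infty}T^{-1}\E\int_0^Tf(X_t,u_t)\,dt$. We fix an arbitrary $\bar r>0$. All constants are uniform in $r\in[0,\bar r]$ and in the control. Repeated indices are summed from $1$ to $d$.

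\section{Motivations and examples}\label{s:ex}

Systems of the form \eqref{eq:state} are never monotone, unless they are linear. Indeed, $DF(x)y=-Ay+N(x,y)+N(y,x)$, so that
\[
\ip{DF(x)y}{y}=-\|y\|_1^2-\ip{N(y,y)}{x},
\]
which is unbounded above in $x$ as soon as $N(y,y)\ne0$. The theory of \cite{OV} therefore does not apply to them for any $r$, even in finite dimension.

\begin{enumerate}
\item {\bf Navier--Stokes equations.} Let $\Hs$ be the space of square integrable vorticities with zero mean on the two-dimensional torus. Put $A=-\nu\Delta$, with any $\nu>0$, and $N(x,y)=-(\mathcal Kx)\cdot\nabla y$, where $\mathcal K$ is the Biot--Savart operator. Then (H1) follows from Sobolev's inequalities. For the exponentials $\phi_k(z)=e^{ik\cdot z}$, the sum $N(\phi_k,\phi_{k'})+N(\phi_{k'},\phi_k)$ is a nonzero multiple of $\phi_{k+k'}$ whenever $k,k'$ are not parallel and $|k|\ne|k'|$. Suppose that the forced frequencies form a finite symmetric set which generates $\mathbb Z^2$ and contains two vectors of different length. It is shown in \cite[Section 4]{HM06} that such sums then produce every nonzero frequency, so (H2) holds. The four modes
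\[
\sin z_1,\quad\cos z_1,\quad\sin(z_1+z_2),\quad\cos(z_1+z_2)
\]
are an example. The cost may contain the energy, the enstrophy or a tracking term.\medskip

\item {\bf Lorenz 96 model.} Let $\Hs=\R^n$ with $n\ge4$ and cyclic indices, $A=\nu I$, and $N(x,y)_j=x_{j-1}y_{j+1}-x_{j-2}y_{j-1}$. For the standard basis we have $N(\xi_j,\xi_{j+1})+N(\xi_{j+1},\xi_j)=-\xi_{j+2}$. Hence (H2) holds when two neighbouring sites are forced.
\end{enumerate}

\section{State equation}\label{s:state}

Since $Q$ does not depend on the state, the equation can be solved path by path. For $x\in\Hs$ and a continuous path $m$ with $m_0=0$, the Galerkin method \cite{Temam} gives a unique solution
\[
X\in C([0,T];\Hs)\cap L^2(0,T;\Hs^1)\qquad\text{of}\qquad X_t=x+\int_0^tF(X_s)\,ds+Qm_t,
\]
and it justifies the energy estimates below. Let $J_{s,t}$ be the propagator of $\dot y=DF(X_t)y$. For a large fixed $C$, put $\Theta_t(X)=\exp\big(C\int_0^t\|X_s\|_1^{4/3}ds\big)$.

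\begin{lemma}\label{l:path}
\begin{enumerate}[(i)]
\item We have $\|J_{s,t}\|\le\Theta_t(X)$. If $Z$ solves the equation with the same $m$ and an additional drift $g\in L^1(0,T;\Hs)$, then $\|X_t-Z_t\|\le\Theta_t(Z)\big(\|X_0-Z_0\|+\int_0^t\|g_s\|ds\big)$.
\item Let $X,X'$ be driven by the same $m$, with $\|X_0\|,\|X'_0\|,\sup|m|\le R$, and let $0<t_0<T$. Then, with constants depending on $R,t_0,T$,
\[
\sup_{[0,T]}\|X\|^2+\int_0^T\|X\|_1^2dt\le C,\qquad\sup_{[t_0,T]}\|X\|_j\le C_j,\qquad\|X'_T-X_T\|_1\le C\|X'_0-X_0\|.
\]
\item Let $X'$ have the data $(x+\zeta,m+n)$, and put $\epsilon=\|\zeta\|+\sup|n|$. Then $\|X'_t-X_t\|\le\Xi\epsilon$ and
\[
\Big\|X'_t-X_t-J_{0,t}\zeta-Qn_t-\int_0^tJ_{s,t}DF(X_s)Qn_s\,ds\Big\|\le\Xi\epsilon^2,
\]
where $\Xi=C_T\Theta_T(X)^3\big(1+\int_0^T(\|X\|_1^2+\|X'\|_1^2)dt\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H1), interpolation and Young's inequality,
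\begin{equation}\label{eq:young}
|\ip{N(y,x)}{y}|\le C\|y\|^{3/2}\|y\|_1^{1/2}\|x\|_1\le\tfrac14\|y\|_1^2+C\|x\|_1^{4/3}\|y\|^2.
\end{equation}
(i) The difference $y=X-Z$ solves $\dot y=-Ay+N(X,y)+N(y,Z)-g$. Take the scalar product with $y$ and use \eqref{eq:young}. The linearized equation is treated in the same way.

(ii) For $Z=X-Qm$ and $j\ge1$, (H1) gives
\[
\tfrac{d}{dt}\|Z\|^2+\|Z\|_1^2\le C(1+\|Z\|^2),\qquad\tfrac{d}{dt}\|Z\|_j^2+\|Z\|_{j+1}^2\le C(1+\|Z\|_j^2)^2.
\]
Each inequality bounds the integral of $\|Z\|_j^2$ which is needed to apply the uniform Gronwall lemma to the next one. For $y=X'-X$ we get $\int_0^T\|y\|_1^2dt\le C\|y_0\|^2$ as in (i), and $\frac d{dt}\|y\|_1^2\le C\|y\|_1^2$ on $[t_0,T]$. This proves the last bound.

(iii) Put $y=X'-X$ and $z=y-Qn$. From $\dot z=-Ay+N(X',y)+N(y,X)$ we obtain
\[
\tfrac d{dt}\|z\|^2+\|z\|_1^2\le C(1+\|X\|_1^{4/3})\|z\|^2+C|n|^2(1+\|X\|_1^2+\|X'\|_1^2).
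\]
This bounds $\sup\|y\|^2+\int\|y\|_1^2dt$ by $\Xi\epsilon^2/\Theta_T(X)$. It remains to apply the variation of constants formula to $\dot z=DF(X)z+DF(X)Qn+N(y,y)$.
\end{proof}

\begin{lemma}\label{l:mom}
Let $c=\lambda_1/2$. There are $\eta_0,C>0$ such that, for every driver, $0<\eta\le\eta_0$ and $T\ge0$,
\[
\E^{\Fcal_0}\exp\Big(\eta\|X_T\|^2+\eta e^{-cT}\int_0^T\|X_t\|_1^2dt\Big)\le C\exp\big(\eta e^{-cT}\|X_0\|^2\big).
\]
\end{lemma}

\begin{proof}
Put $\eta_t=\eta e^{c(t-T)}$. The drift of $\eta_t\|X_t\|^2$, plus half the density of its quadratic variation, is at most
\[
\eta_t\big(c\|X_t\|^2-2\|X_t\|_1^2+C\|X_t\|+C+C\eta\|X_t\|^2\big)\le\eta_t\big(C-\|X_t\|_1^2\big)
\]
if $\eta_0$ is small. So $\exp\big(\eta_t\|X_t\|^2+\int_0^t\eta_s(\|X_s\|_1^2-C)ds\big)$ is a supermartingale, and $\int_0^T\eta_s\,ds\le\eta/c$.
\end{proof}

In particular $\Theta_T(X)$ has moments of all orders. We fix $\eta\in(0,\eta_0/2]$ and put
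\[
\Psi(x)=e^{\eta\|x\|^2},\qquad[\varphi]=\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{\|x-y\|\,(\Psi(x)\vee\Psi(y))}.
\]
Let $X,X'$ start from $x,x'$ and have the same driver. Lemma \ref{l:path}(i), applied with each of them in the role of $Z$, and Lemma \ref{l:mom} give
\begin{equation}\label{eq:two}
\Big(\E\big[(\Psi(X_t)\vee\Psi(X'_t))^2\|X_t-X_t'\|^2\big]\Big)^{1/2}\le C_t\|x-x'\|\,(\Psi(x)\vee\Psi(x'))^{e^{-ct}},
\end{equation}
with $C_t$ locally bounded. Hence $V$ is continuous and $[V(T,\cdot)]\le C_T$. The problem is to remove the dependence on $T$.

\section{Relaxed variations and dynamic programming}\label{s:dpp}

A spike variation moves the state by $\sqrt\eps$, and its expansion requires two derivatives of the value function. We shall have only one. We therefore mix the optimal control with a small proportion of another action, which moves the state by $\eps$.

A \emph{relaxed control}, on any filtered probability space, consists of progressive processes $u_t,u_t'\in U$, $\vartheta_t\in[0,1]$ and $\sigma_t\in\R^{d\times d}$ such that
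\[
\sigma_t\sigma_t^T=\int\sigma\sigma^Td\pi_t,\qquad\text{where }\pi_t=(1-\vartheta_t)\delta_{u_t}+\vartheta_t\delta_{u'_t}.
\]
Its driver has the coefficients $b_t=\int b\,d\pi_t$ and $\sigma_t$. Its running cost is $f(x,\pi_t)=\int f(x,\cdot)\,d\pi_t$.

\begin{lemma}\label{l:dpp}
For every relaxed control and every $\Fcal_0$-measurable $X_0$ with $\E\Psi(X_0)^2<\infty$,
\[
K_t=\int_0^te^{-rs}f(X_s,\pi_s)\,ds+e^{-rt}V(T-t,X_t),\qquad0\le t\le T,
\]
is a continuous submartingale.
\end{lemma}

\begin{proof}
Let $X_0=x$ and let the control be ordinary and deterministic on $[0,t]$. Divide $\Hs$ into countably many small cells, and continue after time $t$ with a control which is nearly optimal for a point of the cell containing $X_t$. By \eqref{eq:two} this gives $V(T,x)\le\E K_t$.

Next let $\pi$ and $\sigma_t$ be constant. Switch rapidly and periodically between $u$ and $u'$, in the proportions $1-\vartheta$ and $\vartheta$. The resulting Gaussian drivers converge in law to the driver of $\pi$. By Lemmas \ref{l:path} and \ref{l:mom}, the inequality $V(T,x)\le\E K_t$ passes to the limit.

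Conditioning step by step, we obtain the submartingale property for adapted step processes. In general, $u$, $u'$, $\vartheta$ and the orthogonal matrix $(\sigma_t\sigma_t^T)^{-1/2}\sigma_t$ are limits in measure of adapted step processes. The drivers then converge uniformly in $L^2$, and $K_t$ converges in $L^1$ by the same two lemmas.
\end{proof}

In particular, a larger filtration does not lower the value. If $u(\cdot)$ is $\eps$-optimal for $V(T,x)$, then $\E K_\tau\le\E K_T\le V(T,x)+\eps$ for every stopping time $\tau\le T$. Using the same control from another point $x'$, we get
\begin{equation}\label{eq:compare}
\begin{split}
V(T,x')-V(T,x)\le\eps+\E\Big[&\int_0^\tau e^{-rt}\big(f(X'_t,u_t)-f(X_t,u_t)\big)dt\\
&+e^{-r\tau}\big(V(T-\tau,X'_\tau)-V(T-\tau,X_\tau)\big)\Big].
\end{split}
\end{equation}

\section{Gradient bound}\label{s:grad}

\subsection{Diffusions on a free nilpotent group}

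Give the letters $e_1,\dots,e_d$ weight $1$ and the letter $e_0$ weight $2$. Let $\|I\|$ be the total weight of a word $I$. Fix $k\ge2$ and consider the tensor algebra truncated at weight $k$. Let $\mathfrak g$ be the Lie algebra generated by the letters, and let $G=\exp\mathfrak g$, with identity $\one$ and coordinates $g^I$. The left invariant vector fields $Y_i(g)=ge_i$, $0\le i\le d$, generate $\mathfrak g$.

The dilations $\delta_\rho$ multiply $g^I$ by $\rho^{\|I\|}$. We fix a left invariant distance which is homogeneous for them \cite{HS}. We write $B(g,\rho)$ for its balls, $B_\rho=B(\one,\rho)$, and $|g|$ for the distance from $\one$. Thus $|g^I|\le C|g|^{\|I\|}$.

A \emph{$\Lambda$-diffusion} is a solution of
\[
dS_t=Y_0(S_t)\,dt+Y_i(S_t)\circ dM^i_t
\]
for some driver $M$. Its generator at time $t$ is $\Lop_{a_t}+b_t^iY_i$, where $\Lop_a=a^{ij}Y_iY_j+Y_0$. Its coordinate $S^0$ along $e_0$ satisfies $S^0_t=S^0_0+t$.

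\begin{proposition}\label{p:osc}
There are $K,C\ge1$ and $\alpha\in(0,1)$, depending only on $d,k,\Lambda$ and the distance, with the following property. Let $\rho_1\le1$, $\eps\ge0$, and let $w$ be continuous on $\overline{B_{K\rho_1}}$. Suppose that for every $g\in B_{\rho_1}$ there are $\Lambda$-diffusions $S^+,S^-$ starting from $g$ such that
\[
w(g)\le\E w(S^+_\tau)+\eps,\qquad w(g)\ge\E w(S^-_\tau)-\eps
\]
for all stopping times $\tau\le K\rho_1^2$ which do not exceed the respective exit times from $B_{K\rho_1}$. Then
\[
\osc_{B_\rho}w\le C\big((\rho/\rho_1)^\alpha\sup|w|+\eps\big),\qquad0<\rho\le\rho_1.
\]
\end{proposition}

\begin{proof}
See Appendix.
\end{proof}

\subsection{Second differences along the brackets}

Fix $T$ and put $L=\sup_{s\le T}[V(s,\cdot)]$. This number is finite. No constant below depends on $T$.

\begin{proposition}\label{p:second}
For every $\xi\in\mathcal E$ there are $j\in\mathbb N$ and $\alpha'\in(0,1)$ with the following property. For each $R$ there are $C,h_0>0$ such that
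\begin{equation}\label{eq:second}
|V(s,x+2h\xi)-2V(s,x+h\xi)+V(s,x)|\le C(1+L)h^{1+\alpha'}
\end{equation}
whenever $1\le s\le T-1$, $\|x\|_j\le R$ and $0<h\le h_0$.
\end{proposition}

\begin{proof}
{\bf Lifting.} On polynomial maps $\varphi$ of $\Hs^\infty$ define the derivations $F_0\varphi=D\varphi\,F$ and $F_i\varphi=D\varphi\,Q_i$. For a word $I=i_1\cdots i_n$ put $F_I=F_{i_1}\cdots F_{i_n}$, and extend this linearly in $I$. The double commutator of $F_0$ with the constant fields $\xi',\xi''$ is the constant field $N(\xi',\xi'')+N(\xi'',\xi')$. By induction, $\xi=F_\ell\id$ for a Lie polynomial $\ell$ which does not contain the one-letter word $e_0$. Let $k_0\ge1$ bound the weights of the words in $\ell$. Take $k=4k_0$ and define the Chen--Fliess polynomial
\[
\Gamma(g)=\sum_{\|I\|\le k}g^I\,(F_I\id)(x),\qquad g\in G.
\]
By (H1) we can choose $j$ such that its coefficients are bounded in $\Hs^2$ when $\|x\|_j\le R$.

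Differentiation along $Y_i$ removes the last letter of a word if that letter is $e_i$, and gives zero otherwise. Therefore
\[
Y_i\Gamma=Q_i\quad(1\le i\le d),\qquad Y_0\Gamma(g)=\sum_{\|I\|\le k-2}g^I(F_IF)(x).
\]
For $g\in G$ and $\|I\|+\|I'\|\le k$, the product $g^Ig^{I'}$ is the sum of the coordinates of $g$ over the shuffles of $I$ and $I'$ \cite{Reu}. By Leibniz's rule, $F_{I''}N(\id,\id)$ is the sum of $N(F_I\id,F_{I'}\id)$ over the splittings of $I''$ into two complementary subwords. So the terms of weight at most $k-2$ in $F(\Gamma(g))$ add up to $Y_0\Gamma(g)$, and
\begin{equation}\label{eq:defect}
\|F(\Gamma(g))-Y_0\Gamma(g)\|\le C|g|^{k-1},\qquad|g|\le1.
\end{equation}
Finally, the point $g_h=\exp(h\ell)$ satisfies
\begin{equation}\label{eq:gh}
|g_h|\le Ch^{1/k_0},\qquad g_h^0=0,\qquad\|\Gamma(g_h)-x-h\xi\|\le Ch^2.
\end{equation}

{\bf Approximate martingales.} Put $\rho_1=h^{1/(2k_0)}$, so that $\rho_1^{k+1}\le h^2$ and $h\le\rho_1^2$. For small $h$ the function
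\[
w(g)=h^{-1}\big[V(s-g^0,\Gamma(g)+h\xi)-V(s-g^0,\Gamma(g))\big]
\]
is defined on $\overline{B_{K\rho_1}}$, and $|w|\le CL$ there. Let $g\in B_{\rho_1}$ and $u(\cdot)\in\mathcal U$. Let $S$ be the corresponding $\Lambda$-diffusion starting from $g$, and let $\tau$ be as in Proposition \ref{p:osc}. Let $X,X'$ be the states starting from $\Gamma(g)$ and $\Gamma(g)+h\xi$.

By It\^o's formula, $d\Gamma(S_t)=Y_0\Gamma(S_t)\,dt+Q\,dM_t$. By \eqref{eq:defect}, up to time $\tau$ the process $\Gamma(S)$ solves \eqref{eq:state} with an additional drift of norm at most $C\rho_1^{k-1}$. The same is true of $\Gamma(S)+h\xi$, with $C(\rho_1^{k-1}+h)$. Both processes are bounded in $\Hs^1$. Lemma \ref{l:path}(i) gives, pathwise on $[0,\tau]$,
\[
\|X_t-\Gamma(S_t)\|+\|X'_t-\Gamma(S_t)-h\xi\|\le C(\rho_1^{k+1}+h\rho_1^2)\le Ch\rho_1^2.
\]
Choose $u(\cdot)$ to be $h\rho_1^2$-optimal for $V(s-g^0,\Gamma(g))$ and apply \eqref{eq:compare}. Since $s-g^0-\tau=s-S^0_\tau$ and $\tau\le K\rho_1^2$, we obtain
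\[
w(g)\le\E w(S_\tau)+C(1+L)\rho_1^2.
\]
A control which is nearly optimal for $V(s-g^0,\Gamma(g)+h\xi)$ gives the opposite inequality. Proposition \ref{p:osc} and \eqref{eq:gh} now yield
\[
|w(g_h)-w(\one)|\le C(1+L)\big(h^{\alpha/(2k_0)}+h^{1/k_0}\big).
\]
By \eqref{eq:gh}, $h\,(w(g_h)-w(\one))$ differs from the second difference in \eqref{eq:second} by at most $CLh^2$.
\end{proof}

A continuous function of one variable whose second differences are $O(h^{1+\alpha'})$ is of class $C^{1,\alpha'}$, with the corresponding bound \cite[Chapter V, \S4]{Stein}. We apply this to $t\mapsto V(s,x+t\xi)$, with a larger $R$. It follows that the directional derivative $\partial_\xi V(s,x)$ exists and
\begin{equation}\label{eq:dir}
\Big|\partial_\xi V(s,x)-\frac{V(s,x+h\xi)-V(s,x)}h\Big|\le C(1+L)h^{\alpha'}
\end{equation}
for $1\le s\le T-1$, $\|x\|_j\le R$ and small $h$.

\subsection{Uniformity in the horizon}

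\begin{theorem}\label{th:grad}
Assume (H1)--(H4). For all $\eta,\bar r>0$ there is a constant $C$ such that
\[
|V(T,x)-V(T,y)|\le Ce^{\eta\max(\|x\|,\|y\|)^2}\|x-y\|
\]
for all $x,y\in\Hs$, $T\ge0$ and $r\in[0,\bar r]$.
\end{theorem}

\begin{proof}
It suffices to consider $\eta\le\eta_0/2$ and to bound $L$ independently of $T$.\smallskip

{\bf Step 1.} We show that there are $C$ and $R_2$ such that
\begin{equation}\label{eq:LO}
L\le C(1+O),\qquad\text{where }O=\sup_{s\le T}\ \osc_{\|x\|\le R_2}V(s,x).
\end{equation}
Horizons not exceeding $2$ are covered by \eqref{eq:two}. Let $1\le s\le T-1$ and $x,x'\in\Hs$, and put $\epsilon=\|x-x'\|$ and $\psi=\Psi(x)\vee\Psi(x')$. By \eqref{eq:compare} and \eqref{eq:two},
\[
|V(s+1,x')-V(s+1,x)|\le C\epsilon\psi+\sup_{u(\cdot)}\E|\Delta|,\qquad\Delta=V(s,X'_1)-V(s,X_1).
\]
Again by \eqref{eq:two}, $(\E\Delta^2)^{1/2}\le CL\epsilon\psi^{e^{-c}}$. This is at most $\frac12L\epsilon\psi$ if $\|x\|\vee\|x'\|\ge R_0$, for a suitable $R_0$.

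Let now $\|x\|,\|x'\|\le R_0$, and let $\Omega_R=\{\sup_{t\le1}|M_t|\le R\}$. By the Cauchy--Schwarz inequality we can fix $R$ such that $\E[|\Delta|\chi_{\Omega_R^c}]\le L\epsilon/6$ for all controls. On $\Omega_R$, Lemma \ref{l:path}(ii) gives
\[
\|X_1\|,\|X'_1\|\le R_1,\qquad\|X_1\|_j\le C_j\ \text{ for all }j,\qquad\|X'_1-X_1\|_1\le C\epsilon.
\]
The embedding of $\Hs^1$ in $\Hs$ is compact. By (H2), the orthogonal projection $\Pi$ onto a suitable finite-dimensional subspace of $\mathcal E$ makes $\|I-\Pi\|_{\Hs^1\to\Hs}$ as small as we wish. We fix $\Pi$ such that the point $Z=X_1+\Pi(X'_1-X_1)$ satisfies
\[
|V(s,X'_1)-V(s,Z)|\le L\epsilon/6\qquad\text{on }\Omega_R.
\]
Next we go from $X_1$ to $Z$ along the vectors of an orthonormal basis of the range of $\Pi$. This polygonal path has length at most $C\epsilon$. It stays in the ball of radius $3R_1$ of $\Hs$ and in a fixed bounded subset of each $\Hs^j$. With $R_2=3R_1+1$, estimate \eqref{eq:dir} gives
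\[
|V(s,Z)-V(s,X_1)|\le C\epsilon\big((1+L)h^{\alpha'}+O/h\big)\qquad\text{on }\Omega_R.
\]
We fix $h$ such that $Ch^{\alpha'}\le1/6$. In all cases we have obtained $[V(s+1,\cdot)]\le\frac12L+C(1+O)$. Since $L<\infty$, \eqref{eq:LO} follows.\smallskip

{\bf Step 2.} For $\beta\in(0,1]$ put $\psi(x,x')=\Psi(x)^2+\Psi(x')^2$ and
\[
D=\sup_{s\le T}\ \sup_{x,x'}\frac{|V(s,x)-V(s,x')|}{2+\beta\psi(x,x')}<\infty.
\]
By \eqref{eq:LO}, $L\le C_1(1+D)$ with $C_1$ independent of $\beta$. By Lemma \ref{l:mom} there is $K_0\ge1$ such that
\[
\E\psi(X_t,X'_t)\le\tfrac12\psi(x,x')+2K_0\qquad\text{for all }t\ge1.
\]
Fix $\eps\le1$ with $2\eps e^\eta C_1\le1$. The unforced solution decays exponentially. So, by Lemma \ref{l:path}(ii) and (iii), there are $T_1\ge1$ and $\eps'>0$ such that $\|X_{T_1}\|,\|X'_{T_1}\|\le\eps$ whenever $\psi(x,x')\le8K_0$ and $\sup_{t\le T_1}|M_t|\le\eps'$. By Lemma \ref{l:support} in the Appendix, the last event has probability at least some $\kappa\in(0,1)$, for every control. We take $\beta=\kappa/(4K_0)$.

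Let $s\le T-T_1$, $\psi=\psi(x,x')$ and $\Delta=V(s,X'_{T_1})-V(s,X_{T_1})$. We always have $|\Delta|\le D(2+\beta\psi(X_{T_1},X'_{T_1}))$. If $\psi\ge8K_0$, this gives
\[
\E|\Delta|\le D\big(2+\tfrac34\beta\psi\big)\le\frac{2+6\beta K_0}{2+8\beta K_0}\,D\,(2+\beta\psi).
\]
If $\psi\le8K_0$, then on the event above we have the better bound $|\Delta|\le2\eps e^\eta L\le1+D$. Hence
\[
\E|\Delta|\le D\big(2+\tfrac12\beta\psi+2\beta K_0-\kappa\big)+1\le(1-\kappa/4)\,D\,(2+\beta\psi)+1.
\]
By \eqref{eq:compare}, $|V(s+T_1,x')-V(s+T_1,x)|\le C\psi+\sup_{u(\cdot)}\E|\Delta|$. Horizons not exceeding $T_1$ are covered by \eqref{eq:two}. Altogether $D\le\theta D+C$ with $\theta<1$, so $D$ and $L$ are bounded independently of $T$.
\end{proof}

\begin{proposition}\label{p:limit}
The infimum $\lambda$ of the ergodic cost does not depend on the initial state. Put $f_r=f$ for $r>0$ and $f_0=f-\lambda$. There is a function $V_0$ on $\Hs$ such that the following holds for all $r\in[0,\bar r]$.
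\begin{enumerate}[(i)]
\item $[V_r]\le C_\eta$ for every $\eta>0$.
\item At every $x\in\Hs^\infty$ there is $DV_r(x)\in\Hs$, with $\|DV_r(x)\|\le C_\eta\Psi(x)$, such that
\[
V_r(x+\eps y_\eps)=V_r(x)+\eps\ip{DV_r(x)}{y}+o(\eps)\qquad\text{whenever }y_\eps\to y\text{ in }\Hs.
\]
\item For every relaxed control and every $X_0$ as in Lemma \ref{l:dpp},
\[
K^r_t=\int_0^te^{-rs}f_r(X_s,\pi_s)\,ds+e^{-rt}V_r(X_t)
\]
is a submartingale.
\end{enumerate}
\end{proposition}

\begin{proof}
For $r>0$ we have $|V(T,x)-V_r(x)|\le C_re^{-rT}\Psi(x)$. So (i), (iii) and \eqref{eq:second} pass to the limit $T\to\infty$, with constants independent of $r$. Also $V_r(x)=\inf_{u(\cdot)}\E K^r_1$.

The numbers $rV_r(0)$ are bounded and $\Hs$ is separable. Along a sequence $r\searrow0$ we thus have $rV_r(0)\to\lambda'$ and $V_r-V_r(0)\to V_0$, uniformly on compact sets. For $t>0$ the laws of $X_t$ are tight uniformly in the control, by Lemma \ref{l:path}(ii). Hence $K^r_t-V_r(0)$ converges in $L^1$, uniformly in the control, to $K^0_t$ defined with $\lambda'$ in place of $\lambda$. Therefore (i), (iii), \eqref{eq:second} and $V_0(x)=\inf_{u(\cdot)}\E K_1^0$ hold in the limit.

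Since $\E|V_0(X_t)|$ is bounded in $t$, (iii) shows that every ergodic cost is at least $\lambda'$. Concatenating controls which are $2^{-i}$-optimal for $\E K^0_1$ on the intervals $[i,i+1]$, we get a control with $\sup_t\E K^0_t<\infty$. Its ergodic cost is $\lambda'$, so $\lambda'=\lambda$.

For (ii), let $\mathcal E'$ be a finite-dimensional subspace of $\mathcal E$. By \eqref{eq:dir} for $V_r$, the partial derivatives of $V_r$ on $x+\mathcal E'$ are locally uniform limits of continuous functions. So $V_r$ is $C^1$ on $x+\mathcal E'$, and $\xi\mapsto\partial_\xi V_r(x)$ is linear on $\mathcal E$. The assertion now follows from (i) and the density of $\mathcal E$.
\end{proof}

\section{First adjoint equation}\label{s:first}

Fix $r\ge0$. Consider a progressive control $\bar u$ and a corresponding state $\bar X$, on any filtered probability space, with $\E\exp(\eta_0\|\bar X_0\|^2)<\infty$. We call the pair \emph{calibrated} if $K^r$ is a martingale along it. We shall see in Section \ref{s:smp} that optimal pairs are calibrated.

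By Lemma \ref{l:path}(ii), $\bar X_t\in\Hs^\infty$ for all $t>0$. So we can define the progressive process
\begin{equation}\label{eq:p}
p_t=-DV_r(\bar X_t),\qquad t>0.
\end{equation}
Since $\eta$ is arbitrary in Proposition \ref{p:limit}, Lemma \ref{l:mom} gives $\sup_t\E\|p_t\|^k<\infty$ for every $k$.

\begin{proposition}\label{p:first}
Let $(\bar X,\bar u)$ be calibrated. For every $\xi\in\Hs^\infty$,
\begin{equation}\label{eq:adj}
d\ip{p_t}{\xi}=-\Big[\ip{p_t}{DF(\bar X_t)\xi}-\ip{D_xf(\bar X_t,\bar u_t)}{\xi}-r\ip{p_t}{\xi}\Big]dt+d\mathcal M^\xi_t,
\end{equation}
where $\mathcal M^\xi$ is a square integrable martingale on every compact subinterval of $(0,\infty)$.
\end{proposition}

\begin{proof}
Put $\tilde p_s=e^{-rs}p_s$ and $\tilde f_s=e^{-rs}D_xf(\bar X_s,\bar u_s)$. Let $0<t<T$, and let $\zeta$ be a bounded $\Fcal_t$-measurable variable in $\Hs$. Let $X^\eps$ start from $\bar X_t+\eps\zeta$ at time $t$, with the control $\bar u$. By Proposition \ref{p:limit}(iii),
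\[
\E\,e^{-rt}V_r(\bar X_t+\eps\zeta)\le\E\Big[\int_t^Te^{-rs}f_r(X^\eps_s,\bar u_s)\,ds+e^{-rT}V_r(X^\eps_T)\Big],
\]
with equality for $\eps=0$. Both sides are differentiable at $\eps=0$. Indeed, the difference quotients converge by Lemma \ref{l:path}(iii) and Proposition \ref{p:limit}(ii), and they are bounded in $L^2$ by Lemma \ref{l:mom} and Proposition \ref{p:limit}(i) with a small $\eta$. The two derivatives agree, that is,
\begin{equation}\label{eq:mild}
\E\ip{\tilde p_t}{\zeta}=\E\Big[\ip{\tilde p_T}{J_{t,T}\zeta}-\int_t^T\ip{\tilde f_s}{J_{t,s}\zeta}\,ds\Big].
\end{equation}
By density this holds for all $\zeta\in L^2(\Fcal_t;\Hs)$.

Let $z$ be a continuous adapted process on $[t,T]$ with values in a finite-dimensional subspace of $\Hs^\infty$, and suppose that $\sup\|z\|$ has all moments. Put
\begin{equation}\label{eq:y}
y_s=z_s+\int_t^sJ_{s',s}DF(\bar X_{s'})z_{s'}\,ds'.
\end{equation}
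We apply \eqref{eq:mild} at time $s'$ to $\zeta=DF(\bar X_{s'})z_{s'}$, whose norm is at most $C(1+\|\bar X_{s'}\|_1)\|z_{s'}\|$, and we integrate in $s'$. By Fubini's theorem,
\begin{equation}\label{eq:dual}
\E\Big[\ip{\tilde p_T}{y_T}-\int_t^T\ip{\tilde f_s}{y_s}ds\Big]=\E\Big[\ip{\tilde p_T}{z_T}+\int_t^T\big(\ip{\tilde p_s}{DF(\bar X_s)z_s}-\ip{\tilde f_s}{z_s}\big)ds\Big].
\end{equation}
Take $z_s=\chi_E\,\xi$ with $E\in\Fcal_t$. Then $y_s=\chi_EJ_{t,s}\xi$, and by \eqref{eq:mild} the left side of \eqref{eq:dual} equals $\E[\chi_E\ip{\tilde p_t}{\xi}]$. This is the martingale property asserted in \eqref{eq:adj}.
\end{proof}

We define the $d\times d$ matrix process $q$ by
\begin{equation}\label{eq:q}
q^{ij}_t\,dt=d\langle\mathcal M^{Q_i},W^j\rangle_t.
\end{equation}
It is square integrable on $\Omega\times[t,T]$ for $0<t<T$. If the filtration is generated by $W$ and $\Fcal_0$, the martingale part of $Q^*p$ is simply $\int q\,dW$.

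\section{Second adjoint}\label{s:second}

A backward equation for the second adjoint process would meet the obstruction of \eqref{eq:cauchy}, with the square of the linearized flow. We do not need such an equation. The control moves the state only in the range of $Q$, and in these directions the second order information is already contained in $q$. We put
\begin{equation}\label{eq:P}
P_t=q_t\,\sigma(\bar u_t)^{-1}.
\end{equation}
For a smooth value function this would be $-Q^*D^2V_r(\bar X_t)Q$, by the classical relation in \cite[Chapter 5]{YZ}. For $v\in U$ we write
\[
\bar\sigma_t=\sigma(\bar u_t),\qquad\delta b_t=b(v)-b(\bar u_t),\qquad\delta f_t=f(\bar X_t,v)-f(\bar X_t,\bar u_t).
\]

\begin{proposition}\label{p:P}
Let $(\bar X,\bar u)$ be calibrated and $v\in U$. Then, $\mP\otimes dt$-a.e., the matrix $P_t$ is symmetric and
\begin{equation}\label{eq:G}
\ip{p_t}{Q\,\delta b_t}+\frac12\Tr\big[P_t\big(\sigma(v)\sigma(v)^T-\bar\sigma_t\bar\sigma_t^T\big)\big]-\delta f_t\le0.
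\end{equation}
\end{proposition}

\begin{proof}
Fix $0<t<T$. Let $\vartheta_s\in[0,1]$ be progressive, and let $O_s$ be a bounded progressive antisymmetric matrix. Put $\Sigma_s=\bar\sigma_s^{-1}\sigma(v)\sigma(v)^T\bar\sigma_s^{-T}-I$. For small $\eps>0$,
\[
\pi^\eps_s=(1-\eps\vartheta_s)\delta_{\bar u_s}+\eps\vartheta_s\delta_v,\qquad\sigma^\eps_s=\bar\sigma_s(I+\eps\vartheta_s\Sigma_s)^{1/2}e^{\eps O_s}
\]
define a relaxed control on $[t,T]$. Its driver differs from that of $\bar u$ by $\eps n+O(\eps^2)$, uniformly in time and in every $L^k(\Omega)$, where
\[
n_s=\int_t^s\vartheta\,\delta b\,ds'+\int_t^s\bar\sigma\big(\tfrac12\vartheta\Sigma+O\big)dW.
\]
Let $X^\eps$ be the corresponding state, starting from $\bar X_t$. By Lemma \ref{l:path}(iii), $(X^\eps-\bar X)/\eps$ converges to the process $y$ of \eqref{eq:y} with $z=Qn$. By Proposition \ref{p:limit}(iii), the function
\[
\eps\mapsto\E\Big[\int_t^Te^{-rs}f_r(X^\eps_s,\pi^\eps_s)\,ds+e^{-rT}V_r(X^\eps_T)\Big]
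\]
is minimal at $\eps=0$. Differentiating as in the previous proof, we get
\[
\E\Big[\ip{\tilde p_T}{y_T}-\int_t^T\ip{\tilde f_s}{y_s}ds\Big]\le\E\int_t^Te^{-rs}\vartheta_s\,\delta f_s\,ds.
\]
We transform the left side by \eqref{eq:dual}. Then we apply It\^o's formula to the scalar product of the $\R^d$-valued semimartingales $Q^*\tilde p$ and $n$, using \eqref{eq:adj}. The result is
\[
\E\int_t^Te^{-rs}\Big(\vartheta_s\Big[\ip{p_s}{Q\,\delta b_s}+\tfrac12\Tr(q_s^T\bar\sigma_s\Sigma_s)-\delta f_s\Big]+\Tr(q_s^T\bar\sigma_sO_s)\Big)ds\le0.
\]
Taking $\vartheta=0$ and $O$ arbitrary shows that $q^T\bar\sigma=\bar\sigma^TP^T\bar\sigma$ is symmetric, and so is $P$. Taking $O=0$ and $\vartheta$ arbitrary shows that the square bracket is nonpositive. This is \eqref{eq:G}, because $\Tr(q^T\bar\sigma\Sigma)=\Tr(P\bar\sigma\Sigma\bar\sigma^T)$.
\end{proof}

\section{Necessary stochastic maximum principle}\label{s:smp}

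Omitting the term $\ip{p}{F(x)}$, which does not depend on the control, we define the Hamiltonian $H:\Hs\times U\times\Hs\times\R^{d\times d}\to\R$ by
\[
H(x,u,p,q)=\ip{p}{Qb(u)}+\Tr[q^T\sigma(u)]-f(x,u).
\]
A pair $(\bar X,\bar u)$ is a \emph{stationary optimal pair} for the ergodic problem if the law of $(\bar X_t,\bar u_t)$ does not depend on $t$ and $\E f(\bar X_0,\bar u_0)=\lambda$.

\begin{theorem}\label{th:main}
Assume (H1)--(H4). Suppose that either
\begin{enumerate}[(a)]
\item $r>0$ is arbitrary and $(\bar X,\bar u)$ is optimal for \eqref{eq:cost} from some $x\in\Hs$, or
\item $r=0$ and $(\bar X,\bar u)$ is a stationary optimal pair for the ergodic problem.
\end{enumerate}
Then $p_t=-DV_r(\bar X_t)$ solves the adjoint equation \eqref{eq:adj} on $(0,\infty)$. For all $\eta>0$ and $k\ge1$,
\[
\|p_t\|\le C_\eta e^{\eta\|\bar X_t\|^2},\qquad\sup_{t>0}\E\|p_t\|^k<\infty,
\]
where $C_\eta$ is uniform for $r$ in bounded sets. With $q$ and $P$ given by \eqref{eq:q} and \eqref{eq:P}, the following holds $\mP\otimes dt$-a.e.: the matrix $P_t$ is symmetric and, for every $v\in U$,
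\[
H(\bar X_t,v,p_t,q_t)-H(\bar X_t,\bar u_t,p_t,q_t)+\frac12\Tr\Big[\big(\sigma(v)-\sigma(\bar u_t)\big)^TP_t\big(\sigma(v)-\sigma(\bar u_t)\big)\Big]\le0.
\]
\end{theorem}

\begin{proof}
We first check that the pair is calibrated. In case (a), $K^r$ is a submartingale and
\[
\lim_{t\to\infty}\E K^r_t=J_r(x,\bar u(\cdot))=V_r(x)=K^r_0,
\]
so it is a martingale. In case (b), put $\Psi_0(x)=e^{\eta_0\|x\|^2}$. By stationarity, Lemma \ref{l:mom} and Jensen's inequality,
\[
\E[\Psi_0(\bar X_0)\wedge n]=\E[\Psi_0(\bar X_T)\wedge n]\le\E\big[(C\Psi_0(\bar X_0)^{e^{-cT}})\wedge n\big].
\]
Letting $T\to\infty$ and then $n\to\infty$, we get $\E\Psi_0(\bar X_0)\le C$. So $K^0$ is a submartingale. Its expectation is constant, hence it is a martingale.

Propositions \ref{p:limit} and \ref{p:first} now give the assertions on $p$, and Proposition \ref{p:P} gives the symmetry of $P$. Put $\delta\sigma=\sigma(v)-\bar\sigma$. Since $q=P\bar\sigma$,
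\[
\tfrac12\Tr\big[P\big(\sigma(v)\sigma(v)^T-\bar\sigma\bar\sigma^T\big)\big]=\Tr[q^T\delta\sigma]+\tfrac12\Tr[\delta\sigma^TP\,\delta\sigma].
\]
Thus \eqref{eq:G} is the required inequality for a fixed $v$. It holds simultaneously for all $v$ in a countable dense subset of $U$, and then for all $v$ by continuity.
\end{proof}

\begin{remark}
In case (b) the adjoint process is a fixed function of the state, so its law does not depend on time. If $\sigma$ does not depend on the control, the inequality says that $\bar u_t$ maximizes $v\mapsto\ip{p_t}{Qb(v)}-f(\bar X_t,v)$. We do not claim that \eqref{eq:adj} has only one solution with bounded moments. Formula \eqref{eq:p} selects the relevant one.
\end{remark}

\section{Appendix}

This Appendix proves Proposition \ref{p:osc}. Let $n=\dim G$, and let $|\cdot|$ and $dg$ denote the Haar measure with $|B_1|=1$. For $B=B(g,\rho)$ we write $tB=B(g,t\rho)$. Sobolev and $C^j$ norms refer to exponential coordinates. Constants depend only on $d,k,\Lambda$ and the distance, unless another dependence is indicated.

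We use H\"ormander's theorem \cite{Hor,Kohn} in the following form. If $\chi,\chi'\in C_c^\infty(G)$ with $\chi'=1$ near the support of $\chi$, then for all real $s,s'$ and all distributions $u$,
\begin{equation}\label{eq:hor}
\|\chi u\|_{H^s}\le C\big(\|\chi'\Lop_a^*u\|_{H^s}+\|\chi'u\|_{H^{s'}}\big),
\end{equation}
where $C$ depends also on $s,s',\chi,\chi'$. The constant is uniform in the constant matrix $a\in\mathcal S_\Lambda$. Indeed, the substitution $e_i\mapsto(a^{1/2})_{ij}e_j$, $e_0\mapsto e_0$ defines a compact family of automorphisms of $G$ which carry $\Lop_I$ to $\Lop_a$.

\subsection{An entropy bound}

\begin{proposition}\label{p:entropy}
Let $\mu$ be a probability measure and $\nu$ a finite measure on $G$, and let $a:G\to\mathcal S_\Lambda$ be Borel. Suppose that
\begin{equation}\label{eq:weak}
\Big|\int\Lop_{a}\varphi\,d\mu\Big|\le\int\Big(|\varphi|+\sum_{i=1}^d|Y_i\varphi|\Big)d\nu,\qquad\varphi\in C_c^\infty(G).
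\end{equation}
Then $\mu$ has a density $m$, and $\int m\log(1+m)\,dg\le C(1+\nu(G))$.
\end{proposition}

\begin{proof}
Let $\theta\le1/48$, to be fixed in Step 3. For $l\ge0$, let $\mathcal B_l$ be the family of balls of radius $\theta^l$ centred at the points of a maximal $\theta^l/4$-separated set. The balls $12B$, $B\in\mathcal B_l$, have bounded overlap.

For $B=B(g,\rho)$, let $\mathcal T(B)$ be the set of functions $g'\mapsto\psi(\delta_{1/\rho}(g^{-1}g'))$ with $\psi\in C_c^\infty(B_{12})$ and $\|\psi\|_{C^{n+4}}\le1$. Normalizing translates and dilates of a fixed bump function, we obtain a partition of unity $(\varphi_B)_{B\in\mathcal B_l}$ such that $\varphi_B\ge0$ is supported in $B$, $\varphi_B\in C\mathcal T(B)$ and $\int\varphi_B\,dg\ge|B|/C$. Define
\[
c_B=\frac{\int\varphi_B\,d\mu}{\int\varphi_B\,dg},\qquad s_B=\frac1{|B|}\sup_{\varphi\in\mathcal T(B)}\Big|\int\varphi\,(d\mu-c_B\,dg)\Big|,\qquad\Phi_B=\frac{s_B^2}{s_B+c_B},
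\]
with $0/0=0$. Testing with a bump function, we get
\begin{equation}\label{eq:mass}
C^{-1}\mu(6B)\le(s_B+c_B)|B|\le C\mu(12B).
\end{equation}
The number $s_B$ measures how far $\mu$ is from being uniform near $B$. We shall show that $\mathcal Z_l=\sum_{B\in\mathcal B_l}|B|\Phi_B$ is summable in $l$.\smallskip

{\bf Step 1: the coefficients are nearly constant on most balls.} For $B$ of radius $\rho$, choose a $\rho^{-1}$-Lipschitz function $0\le\chi_B\le1$ which equals $1$ on $B$ and vanishes outside $2B$. Let $a_B\in\mathcal S_\Lambda$ be the average of $a$ with respect to $\chi_B\mu$, and $a_B=I$ if this measure vanishes. Put
\[
\omega_B=\sup_\varphi\Big|\int\varphi\,(a-a_B)\,d\mu\Big|,
\]
where $\varphi$ runs over the $\rho^{-1}$-Lipschitz functions with $|\varphi|\le1$ which vanish outside $B$. We claim that
\begin{equation}\label{eq:square}
\sum_l\sum_{B\in\mathcal B_l}\frac{\omega_B^2}{\mu(6B)}\le C.
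\end{equation}
Choose such a $\varphi$ for each $B$, and subtract from it a multiple of $\chi_B$ to obtain a function $\psi_B$ with $\int\psi_B\,d\mu=0$. Then $\int\varphi(a-a_B)\,d\mu=\int\psi_Ba\,d\mu$. Moreover, $|\psi_B|\le2$, and $\psi_B$ is $2\rho^{-1}$-Lipschitz and vanishes outside $2B$. For $B\in\mathcal B_l$ and $B'\in\mathcal B_{l'}$ with $l'\ge l$, the cancellation of $\psi_{B'}$ gives
\[
\Big|\int\psi_B\psi_{B'}\,d\mu\Big|\le8\theta^{l'-l}\mu(2B').
\]
The integral vanishes unless $2B'$ meets $2B$, in which case $2B'\subset6B$. By $2|t_Bt_{B'}|\le t_B^2+t_{B'}^2$ and bounded overlap, finite sums satisfy
\[
\Big\|\sum t_B\psi_B\Big\|^2_{L^2(\mu)}\le C\sum t_B^2\,\mu(6B).
\]
By duality, $\sum|\int\psi_Ba\,d\mu|^2/\mu(6B)\le C\int|a|^2d\mu$. This proves \eqref{eq:square}.\smallskip

{\bf Step 2: passing to a smaller ball.} Let $B\in\mathcal B_l$, and let $B'\in\mathcal B_{l+1}$ have its centre within $\theta^l/4$ of that of $B$, so that $12B'\subset\frac12B$. Put $t_B=(\omega_B+\theta^l\nu(B))/|B|$. We claim that
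\begin{equation}\label{eq:decay}
s_{B'}\le C_1\theta s_B+C_\theta t_B,\qquad|c_{B'}-c_B|\le C_1s_B+C_\theta t_B,
\end{equation}
where $C_1\ge1$ does not depend on $\theta$, and $C_\theta\ge1$.

Translate and dilate $B$ to $B_1$, and let $u$ be the image of $(\mu-c_B\,dg)/|B|$. The Haar measure is annihilated by $\Lop_{a_B}^*$. Writing $\Lop_{a_B}=\Lop_a+(a_B-a)^{ij}Y_iY_j$ and using \eqref{eq:weak}, we find
\begin{equation}\label{eq:u}
|\ip{u}{\psi}|\le s\|\psi\|_{C^{n+4}},\qquad|\ip{u}{\Lop_{a_B}\psi}|\le Ct\|\psi\|_{C^3},\qquad\psi\in C_c^\infty(B_1),
\end{equation}
with $s=s_B$ and $t=t_B$. These bounds imply that, for every $\eps>0$, there is a function $h$ with
\begin{equation}\label{eq:h}
\|h\|_{C^1(B_{1/2})}\le C_0s,\qquad|\ip{u-h}{\psi}|\le(\eps s+C_\eps t)\|\psi\|_{C^{n+4}},\quad\psi\in C_c^\infty(B_{1/2}),
\end{equation}
where $C_0$ does not depend on $\eps$. Suppose not. The choice $h=0$ works when $t/s$ is bounded below, so there is a sequence of counterexamples $u_i$ with $s=1$, $t\to0$ and matrices converging to some $\bar a\in\mathcal S_\Lambda$. By \eqref{eq:u}, Sobolev's embedding and \eqref{eq:hor}, the sequence is bounded in $H^{-n-3}_{loc}(B_1)$. A subsequence converges in $H^{-n-4}_{loc}(B_1)$ to a solution $h$ of $\Lop_{\bar a}^*h=0$ which satisfies the first bound in \eqref{eq:u}. By \eqref{eq:hor}, $\|h\|_{C^1(B_{1/2})}\le C_0$ for a universal $C_0$. So \eqref{eq:h} holds for large $i$, a contradiction.

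On the image of $12B'$, the function $h$ differs by at most $C\theta s$ from a constant $c'$ with $|c'|\le Cs$. The elements of $\mathcal T(B')$ have rescaled $C^{n+4}$ norms at most $C_\theta$. Taking $\eps$ small in terms of $\theta$, we obtain
\[
\Big|\int\varphi\,\big(d\mu-(c_B+c')\,dg\big)\Big|\le(C\theta s+C_\theta t)|B'|,\qquad\varphi\in\mathcal T(B').
\]
The choice $\varphi=\varphi_{B'}/C$ shows that $|c_{B'}-c_B-c'|\le C\theta s+C_\theta t$, and \eqref{eq:decay} follows.\smallskip

{\bf Step 3: summation.} Write $s,c,t$ for $s_B,c_B,t_B$. Then \eqref{eq:decay} implies
\begin{equation}\label{eq:rec}
\Phi_{B'}\le C\theta\,\Phi_B+C'_\theta\frac{t^2}{t+s+c}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $C_1s+C_\theta t\le c/2$, then $c_{B'}\ge c/2$ and $t+s+c\le2c$. It suffices to use $\Phi_{B'}\le2s_{B'}^2/c$.
\item If this fails and $C_\theta t\le\theta s$, then $c\le Cs$, and $\Phi_{B'}\le s_{B'}\le C\theta s\le C\theta\Phi_B$.
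\item If it fails and $C_\theta t>\theta s$, then $s+c\le C''_\theta t$, and $\Phi_{B'}\le s_{B'}\le C''_\theta t$.
\end{itemize}
Assign each $B'\in\mathcal B_{l+1}$ to one $B\in\mathcal B_l$ as in Step 2. The balls assigned to $B$ have total measure at most $C|B|$, with $C$ independent of $\theta$. By \eqref{eq:rec} and \eqref{eq:mass},
\[
\mathcal Z_{l+1}\le C\theta\mathcal Z_l+C_\theta\sum_{B\in\mathcal B_l}\Big(\frac{\omega_B^2}{\mu(6B)}+\theta^l\nu(B)\Big),\qquad\mathcal Z_0\le C.
\]
We fix $\theta$ such that $C\theta\le1/2$. Then \eqref{eq:square} gives $\sum_l\mathcal Z_l\le C(1+\nu(G))$.\smallskip

{\bf Step 4: entropy.} Put $\hat\mu=\mu+dg$ and $\hat c_B=1+c_B+\Phi_B$. Note that $\hat c_B\ge\frac34(s_B+c_B)$. Define
\[
h_l=\sum_{B\in\mathcal B_l}\log\hat c_B\int\varphi_B\,d\hat\mu.
\]
By \eqref{eq:mass}, these sums converge and $h_0\le C$. For $B\in\mathcal B_l$ and $B'\in\mathcal B_{l+1}$ put $\mu_{BB'}=\int\varphi_B\varphi_{B'}\,d\hat\mu$ and $w_{BB'}=\int\varphi_B\varphi_{B'}\,dg$. If $w_{BB'}\ne0$, then $\varphi_B\varphi_{B'}\in C\mathcal T(B)$ and $\mathcal T(B')\subset C\mathcal T(B)$. Consequently,
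\[
|\mu_{BB'}-\hat c_Bw_{BB'}|\le Cs_B|B|,\qquad|\hat c_{B'}-\hat c_B|\le Cs_B.
\]
Using $\log x\le x-1$ and summing over such pairs, we obtain
\[
h_{l+1}-h_l=\sum\mu_{BB'}\log\frac{\hat c_{B'}}{\hat c_B}\le\sum(\mu_{BB'}-\hat c_Bw_{BB'})\frac{\hat c_{B'}-\hat c_B}{\hat c_B}+\sum w_{BB'}(\hat c_{B'}-\hat c_B).
\]
The first sum on the right is at most $C\sum_B|B|s_B^2/\hat c_B\le C\mathcal Z_l$. In the second sum the terms with $c_{B'}$ and $c_B$ cancel, because each group adds up to $\mu(G)$. So this sum is at most $C\mathcal Z_{l+1}$. It follows that $\sup_lh_l\le C(1+\nu(G))$.

The functions $m_l=\sum_{B\in\mathcal B_l}c_B\varphi_B$ converge vaguely to $\mu$, and $\int(1+m_l)\log(1+m_l)\,dg\le h_l$ by convexity. The proposition follows from the Dunford--Pettis theorem and lower semicontinuity.
\end{proof}

\subsection{A support estimate}

The next lemma is a version of the theorem of Stroock and Varadhan \cite{SV} which is uniform in the driver.

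\begin{lemma}\label{l:support}
For $T,\eps>0$ there is $\kappa>0$ with the following property. Let $h:[0,T]\to\R^d$ be measurable with $|h|\le1$, and let $\dot z=Y_0(z)+h^iY_i(z)$, $z_0=\one$. Then every $\Lambda$-diffusion starting from $\one$ satisfies, with probability at least $\kappa$,
\[
\Big|M_t-\int_0^th\,ds\Big|\le\eps\quad\text{and}\quad|z_t^{-1}S_t|\le\eps\qquad\text{for all }t\le T.
\]
\end{lemma}

\begin{proof}
Let $y=M-\int h\,ds$, and let $\tau$ be the minimum of $T$ and the first time at which $|y|=\eps_1$. By Girsanov's theorem with a drift bounded by $C(1+R\eps_1)$, we can pass to a measure $\tilde\mP$ under which
\[
dy=-Ry\,dt+\sigma_t\,d\tilde W\qquad\text{on }[0,\tau].
\]
The drift of $|y|^4$ is then at most $-4R|y|^4+C|y|^2\le C/R$. Hence $\tilde\mP(\tau<T)\le CT/(R\eps_1^4)$.

Put $\zeta=\phi(S,y)$, where $\phi(g,y)=g\exp(-y^ie_i)$, and let $D_i=Y_i+\partial/\partial y^i$. The generator of $(S,y)$ is $a^{ij}D_iD_j-Ry^iD_i+Y_0+h^iY_i$. A computation in the tensor algebra gives $D_i\phi=g\,r_i(y)$, where $r_i$ is a polynomial with
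\[
y^ir_i(y)=0,\qquad r_i(y)=\tfrac12y^j[e_j,e_i]+O(|y|^2).
\]
The first identity removes the term containing $R$. The second one and the symmetry of $a$ give $a^{ij}D_iD_j\phi=g\,O(|y|)$. Therefore, on $[0,\tau]$,
\[
d\zeta=\zeta\big(e_0+h^ie_i+O(\eps_1)\big)dt+\zeta\,O(\eps_1)\,d\tilde W,
\]
with bounds independent of $R$. By Gronwall's lemma, $\tilde\E\sup_{t\le\tau}|\zeta_t-z_t|^2\le C_T\eps_1^2$ in the Euclidean norm of the algebra. Choose first $\eps_1$ small and then $R$ large. The required event then has $\tilde\mP$-probability at least $1/2$. Since the density $d\tilde\mP/d\mP$ has a bounded second moment, its $\mP$-probability is bounded below.
\end{proof}

\subsection{Proof of Proposition \ref{p:osc}}

The class of $\Lambda$-diffusions is invariant under left translations and under the rescalings $S_t\mapsto\delta_{1/\rho}S_{\rho^2t}$ with $\rho\le1$. It is also invariant under restarting at a stopping time, with respect to regular conditional laws on the path space.

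For a set $D$ and a compact set $E$, we write $D\leadsto E$ if every $\Lambda$-diffusion starting in $D$ hits $E$ with probability at least $\kappa$, before time $K$ and before moving by more than $K$. In each relation below, the constants $\kappa,K>0$ are independent of the sets. A bounded number of such relations can be composed.\smallskip

{\bf Step 1: reaching small balls.} The endpoints of the paths $z$ of Lemma \ref{l:support}, at times not exceeding $1$, form a set with nonempty interior, by Krener's theorem \cite{Krener}. Let $g_+$ be an interior point and $g_-=g_+^{-1}$. For some $\varrho\in(0,1)$, the product $g^{-1}g'$ is such an endpoint if $g\in B_\varrho$ and $g'\in B(g_+,\varrho)$, and also if $g\in B(g_-,\varrho)$ and $g'=\one$. By Lemma \ref{l:support}, with constants depending on $\eps$,
\begin{equation}\label{eq:reach}
B_\varrho\leadsto\overline{B(g',\eps)}\quad\text{for all }g'\in B(g_+,\varrho),\qquad B(g_-,\varrho)\leadsto\overline{B_\eps}.
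\end{equation}

{\bf Step 2: full balls.} Call a ball $B$ \emph{full} for a compact set $E$ if $|B\setminus E|\le\delta|B|$. We claim that, if $\delta$ is small, every full ball $B$ of radius at most $1$ satisfies $\overline{\frac12B}\leadsto E$.

By scaling we may take $B=B_1$. Let $\mu=\E\int_0^\infty e^{-t}\delta_{S_t}dt$ be the occupation measure, and let $a$ be the density of $\E\int_0^\infty e^{-t}a_t\delta_{S_t}dt$ with respect to $\mu$. It takes values in $\mathcal S_\Lambda$ by convexity. It\^o's formula gives
\[
\varphi(S_0)=\E\int_0^\infty e^{-t}\big(\varphi-\Lop_{a_t}\varphi-b^i_tY_i\varphi\big)(S_t)\,dt.
\]
So \eqref{eq:weak} holds with $\nu=(1+\Lambda)\mu+\delta_{S_0}$. Taking $\varphi=1$ on $\overline{B_{1/2}}$, with support in $B_1$, we also get $\mu(B_1)\ge c_0$ for a universal $c_0>0$. By Proposition \ref{p:entropy}, $\mu(B_1\setminus E)\le c_0/2$ if $\delta$ is small. Thus $\mu(E)\ge c_0/2$, and $E$ is hit before a fixed time $T_0$ with probability at least $c_0/4$. The coordinates of $S$ have bounded moments on $[0,T_0]$, so the probability of moving by more than $K$ before $T_0$ is less than $c_0/8$ for large $K$. This proves the claim.

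Combine the claim with the second relation in \eqref{eq:reach}, rescaled by $3\rho/\varrho$. We find $K_1\ge1$ such that every full ball $B$ of radius $\rho\le\varrho/3$ has a \emph{predecessor}: a ball $B^*\subset K_1B$ of radius $2\rho$ with $\overline{B^*}\leadsto E$.\smallskip

{\bf Step 3: covering.} Let $E$ be compact with $|E|>0$, and let $\rho_0\le\varrho/3$. For a density point $g$ of $E$, let $\rho(g)$ be the largest of the numbers $\rho=2^{-i}\rho_0$, $i\ge0$, such that some full ball of radius $\rho$ has its centre in $B(g,K_1\rho)$.

Suppose that $\rho(g)<\rho_0$ for all density points. The predecessor $B^*$ of the corresponding full ball has radius $2\rho(g)$ and lies in $B(g,2K_1\rho(g))$. By maximality it is not full, so
\[
|B^*\setminus E|\ge2\delta'\,|B(g,10K_1\rho(g))|
\]
for a universal $\delta'>0$. By Vitali's lemma, there are disjoint balls $B(g,2K_1\rho(g))$ whose fivefold enlargements cover the density points. Adding to $E$ the closures of finitely many of their predecessors, we obtain a compact set $E'$, contained in the $2K_1\rho_0$-neighbourhood of $E$, with
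\[
|E'|\ge(1+\delta')|E|,\qquad E'\leadsto E.
\]

Now let $E\subset B(g_+,\varrho/2)$ be compact, with $|E|\ge\frac13|B(g_+,\varrho/2)|$. Fix $i_0$ such that $\frac13(1+\delta')^{i_0}|B_{\varrho/2}|>|B_\varrho|$, and put $\rho_0=\varrho/(4K_1(i_0+1))$. Iterate the construction $E\mapsto E'$. For $i_0$ steps the sets stay in $B(g_+,\varrho)$, so the iteration must stop before step $i_0$. When it stops, the current set has a full ball of radius $\rho_0$ centred in $B(g_+,\varrho)$. By \eqref{eq:reach} with $\eps=\rho_0/2$, Step 2 and at most $i_0$ further relations, we conclude that
\begin{equation}\label{eq:growth}
B_\varrho\leadsto E.
\end{equation}

{\bf Step 4: oscillation.} Let $\kappa$ be the probability in \eqref{eq:growth}. Take $K$ so large that the hitting there occurs before time $K$ and before the exit from $B_K$. Let $\rho\le\rho_1$, and let $w_-,w_+$ be the minimum and the maximum of $w$ on $\overline{B_{K\rho}}$. Replacing $w$ by $-w$ if necessary, we may assume that $w\ge(w_-+w_+)/2$ on at least half of $B(\delta_\rho g_+,\varrho\rho/2)$. Choose a compact subset $E$ of this part which fills a third of the ball.

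For $g\in B_{\varrho\rho}$, stop $S^-$ when it hits $E$, when it leaves $B_{K\rho}$, or at time $K\rho^2$, whichever comes first. By the rescaled form of \eqref{eq:growth},
\[
w(g)\ge w_-+\tfrac\kappa2(w_+-w_-)-\eps.
\]
Hence $\osc_{B_{\varrho\rho}}w\le(1-\kappa/2)\osc_{B_{K\rho}}w+\eps$ for all $\rho\le\rho_1$. Iterating this inequality proves the proposition.\qed

\begin{thebibliography}{99}

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e. \emph{Fully Nonlinear Elliptic Equations}. AMS Colloquium Publications 43, 1995.

\bibitem{CF} S. N. Cohen and V. Fedyashov. Classical adjoints for ergodic stochastic control. arXiv:1511.04255, 2015.

\bibitem{DD} G. Da Prato and A. Debussche. Dynamic programming for the stochastic Navier--Stokes equations. \emph{M2AN Math. Model. Numer. Anal.}, 34:459--475, 2000.

\bibitem{DHT} A. Debussche, Y. Hu and G. Tessitore. Ergodic BSDEs under weak dissipative assumptions. \emph{Stochastic Process. Appl.}, 121:407--426, 2011.

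\bibitem{DPR} G. De Philippis and F. Rindler. On the structure of $\mathcal A$-free measures and applications. \emph{Ann. of Math.}, 184:1017--1039, 2016.

\bibitem{FKP} R. Fefferman, C. Kenig and J. Pipher. The theory of weights and the Dirichlet problem for elliptic equations. \emph{Ann. of Math.}, 134:65--124, 1991.

\bibitem{FHT} M. Fuhrman, Y. Hu and G. Tessitore. Stochastic maximum principle for optimal control of SPDEs. \emph{Appl. Math. Optim.}, 68:181--217, 2013.

\bibitem{GR} L. Gennaioli and F. Rindler. Concentration phenomena and the Vanishing Mass Conjecture. arXiv:2608.20899, 2026.

\bibitem{GSS} F. Gozzi, S. S. Sritharan and A. \'Swi\k{e}ch. Bellman equations associated to the optimal feedback control of stochastic Navier--Stokes equations. \emph{Comm. Pure Appl. Math.}, 58:671--700, 2005.

\bibitem{HM06} M. Hairer and J. C. Mattingly. Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing. \emph{Ann. of Math.}, 164:993--1032, 2006.

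\bibitem{HM08} M. Hairer and J. C. Mattingly. Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations. \emph{Ann. Probab.}, 36:2050--2091, 2008.

\bibitem{HM11} M. Hairer and J. C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, pages 109--117. Birkh\"auser, 2011.

\bibitem{HZ} Z. Hao and X. Zhang. Harnack estimates for nondivergence kinetic equations. arXiv:2609.15534, 2026.

\bibitem{HS} W. Hebisch and A. Sikora. A smooth subadditive homogeneous norm on a homogeneous group. \emph{Studia Math.}, 96:231--236, 1990.

\bibitem{Hor} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.}, 119:147--171, 1967.

\bibitem{Kohn} J. J. Kohn. Pseudo-differential operators and hypoellipticity. In \emph{Proc. Sympos. Pure Math.} 23, pages 61--69. AMS, 1973.

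\bibitem{Krener} A. J. Krener. A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. \emph{SIAM J. Control}, 12:43--52, 1974.

\bibitem{KS} N. V. Krylov and M. V. Safonov. A property of the solutions of parabolic equations with measurable coefficients. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 44:161--175, 1980.

\bibitem{LMM} A. Loher, C. Mooney and C. Mouhot. D\"oblin--Fourier cancellation and kinetic Aleksandrov estimates. arXiv:2610.03083, 2026.

\bibitem{LMMNSZ} A. Loher, C. Mooney, C. Mouhot, L. Niebel, L. Silvestre and Y. Zhu. An Aleksandrov estimate for kinetic equations with rough coefficients. arXiv:2610.13921, 2026.

\bibitem{MZ} C. Ma and H. Zhao. Ergodic stochastic optimal control problems. arXiv:2608.15243, 2026.

\bibitem{NPX} V. Nersesyan, X. Peng and L. Xu. Large deviations principle via Malliavin calculus for the Navier--Stokes system driven by a degenerate white-in-time noise. \emph{J. Differential Equations}, 362, 2023.

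\bibitem{OTV} C. Orrieri, G. Tessitore and P. Veverka. Ergodic maximum principle for stochastic systems. \emph{Appl. Math. Optim.}, 79, 2019. arXiv:1610.07027.

\bibitem{OV} C. Orrieri and P. Veverka. Necessary stochastic maximum principle for dissipative systems on infinite time horizon. arXiv:1503.07760, 2015.

\bibitem{Peng} S. Peng. A general stochastic maximum principle for optimal control problems. \emph{SIAM J. Control Optim.}, 28:966--979, 1990.

\bibitem{Reu} C. Reutenauer. \emph{Free Lie Algebras}. Oxford University Press, 1993.

\bibitem{RS} L. P. Rothschild and E. M. Stein. Hypoelliptic differential operators and nilpotent groups. \emph{Acta Math.}, 137:247--320, 1976.

\bibitem{Stein} E. M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol. III, pages 333--359, 1972.

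\bibitem{Temam} R. Temam. \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}. Springer, second edition, 1997.

\bibitem{YZ} J. Yong and X. Y. Zhou. \emph{Stochastic Controls: Hamiltonian Systems and HJB Equations}. Springer, 1999.

\end{thebibliography}

\end{document}
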